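\documentclass[prl,a4paper,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vr}{\mathbf{r}}

\begin{document}
\title{Optimal protection of an atom by a phase-shaped squeezed vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of a two-level atom in squeezed light depends on the spectral phase of the squeezing. We determine exactly how far this dependence can be used to protect the atom. Let the quadrature noise of a Gaussian field be nowhere below $\lambda$ times the vacuum level. We prove that, for every spectral phase and every open-loop control, the Bloch ball contracts at least at Gardiner's rate $\kappa=\gamma\lambda/2$, and the average storage fidelity is at most $1/2+(2e^{-\kappa t}+e^{-2\kappa t})/6$. The slower decay predicted earlier for phase modulation alone is therefore an artifact of a decorrelation approximation. For phases with short memory the true first-order correction has the opposite sign. The fidelity bound is sharp. It is approached when a linear or quadratic phase is combined with a matched train of $\pi$ pulses, which lengthens both $T_1$ and $T_2$ by the factor $1/\lambda$. For the linear phase we give an explicit nonperturbative error bound.
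\end{abstract}

\maketitle

Squeezed light can inhibit atomic decay. Gardiner \cite{Gardiner} found that white squeezed noise slows the decay of one polarization quadrature, while speeding up that of the other quadrature and of the inversion. This effect and the related narrowing of the fluorescence line \cite{Carmichael} have been observed in superconducting circuits \cite{Murch,Toyli}. Finite correlation times have been treated by stochastic simulation of the adjoint equation \cite{Parkins88} and, for squeezed wave packets, by hierarchies of master equations \cite{Gross}.

Coherent control offers two further resources. One is the spectral phase of the squeezing. Rabinak, Ginossar and Levit \cite{RGL} factorized the atom--field correlations and predicted that modulating this phase pushes the slow decay rate below Gardiner's value. They predicted decay slower than spontaneous emission even for classical light. The other resource is a drive on the atom. Pulses alone cannot decouple an atom from white noise \cite{Gough}. However, Parkins \cite{Parkins90} showed that a strongly driven atom samples the squeezing separately at the carrier and at the Rabi sidebands, so that structured squeezing can also narrow the sidebands; see also Ref.~\cite{Yeoman}. The idea of matching the squeezing spectrum to a drive goes back to that work. To our knowledge, the best protection obtainable from these resources has not been determined.

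In this work we find that optimum, without a decorrelation or secular approximation. We first derive an upper bound, Eq.~(\ref{bound}), for all spectral phases and controls. It rules out the reduced decay rates of Ref.~\cite{RGL}, and Eq.~(\ref{rate}) gives the correct first-order rate. We then show, in Eqs.~(\ref{limit}) and (\ref{linear}), that the two phase modulations proposed in Ref.~\cite{RGL} reach the bound once they are supplemented by $\pi$ pulses.

We consider an atom coupled to a one-dimensional field in the rotating-wave approximation. In the rotating frame, with $\hbar=1$ and Pauli matrices $\sigma_j$,
\be\label{H}
H(\tau)=H_c(\tau)+\frac{\sqrt\gamma}{2}\,[X_1(\tau)\sigma_1+X_2(\tau)\sigma_2].
\ee
Here $X_1=b+b^\dagger$, $X_2=i(b-b^\dagger)$ and $[b(\tau),b^\dagger(\tau')]=\delta(\tau-\tau')$. A control consists of a piecewise continuous atomic Hamiltonian $H_c$, which includes any detuning, and finitely many instantaneous quantum channels acting on the atom. It uses no auxiliary memory and has no access to the outgoing field. At $\tau=0$ the atom is uncorrelated with the field. At time $t$ its Bloch vector is $\vr(t)=\Lambda\vr(0)+\mathbf d$. The matrix $\Lambda$ governs the difference between any two initial states, and hence all decay rates. The fidelity averaged over pure initial states is
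\be
F=\tfrac12+\tfrac16\tr\Lambda .
\ee
For an undriven atom in vacuum, $\Lambda=e^{-\gamma Dt/2}$ with $D=\diag(1,1,2)$.

The squeezed vacuum of Ref.~\cite{RGL} has occupation $N$ and pair correlation $-|M|e^{if(\om)}$ in the band $|\om|\le B/2$. The phase $f$ is even and $f(0)=0$. We write
\be
\mu=2N+1,\qquad m=2|M|,\qquad \lambda=\mu-m .
\ee
Inside the band, the symmetrized spectrum of $(X_1,X_2)$ is
\be\label{S}
\begin{split}
S(\om)&=\mu+m\begin{pmatrix}-\cos f&\sin f\\ \sin f&\cos f\end{pmatrix}
=\lambda+2m\,ww^T,\\
w&=(\sin\tfrac f2,\ \cos\tfrac f2)^T .
\end{split}
\ee
Outside the band $S=1$.

The upper bound holds for a larger class of fields. Let $X(g)=\int(g_1X_1+g_2X_2)\,d\tau$. We say that a field has \emph{noise floor} $\lambda\ge0$ if there is a classical random field $\xi$ such that
\be\label{floor}
\langle e^{iX(g)}\rangle=e^{-\lambda\|g\|^2/2}\;\E\,e^{i\xi(g)}
\ee
for all real square-integrable $g$, where $\E$ is the classical average. This says that the Cahill--Glauber quasiprobability of order $\lambda$ is nonnegative \cite{Cahill}, or that Lee's nonclassical depth is at most $(1-\lambda)/2$ \cite{Lee}. All classical light has floor $1$. A Gaussian state, stationary or not, has floor $\lambda$ if its covariance is at least $\lambda$. For $\lambda\le1$ the field (\ref{S}) thus has floor $\lambda$ whatever $f$ and $B$ are, and $\xi$ is a centered Gaussian field with spectrum $S-\lambda$. We set
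\be
\kappa=\gamma\lambda/2,\qquad x=e^{-\kappa t}.
\ee
For the field (\ref{S}), $\kappa=\gamma(N+\frac12-|M|)$ is Gardiner's slow rate.

We now derive an \emph{exact representation} of $\Lambda$. Its $\lambda=0$ case is the c-number description used in Ref.~\cite{Parkins88}; what we need is its extension to $\lambda>0$. Divide $[0,t]$ into $n$ bins of width $h$ and put $\theta=\sqrt{\gamma h}$. The quadratures of bin $k$, $(q,p)=h^{-1/2}\int_k(X_1,X_2)\,d\tau$, obey $[q,p]=-2i$. Let $\xi_{1k},\xi_{2k}$ be the same integrals of $\xi$. For odd $k$ we evolve with
\be
U_k=e^{-i\theta p\sigma_2/2}\,V,\qquad V=e^{-i\theta q\sigma_1/2},
\ee
and for even $k$ with the two factors in the opposite order. Controls act between bins.

This scheme converges to the dynamics (\ref{H}) by the standard argument for repeated interactions \cite{Attal}. Take two coherent states whose amplitudes $\alpha,\beta$ are constant on the bins. For either order, the normalized matrix element of $U_k$ is
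\[
1-h\big[i\sqrt\gamma(\alpha\sigma_++\beta^*\sigma_-)+\tfrac\gamma2\sigma_+\sigma_-\big]+o(h).
\]
The product over bins therefore tends to the solution of the differential equation obeyed by the matrix elements of the Hudson--Parthasarathy unitary \cite{HP}. Under dyadic refinement these coherent states span a dense set, and unitaries that converge weakly to a unitary converge strongly. Hence the discretized matrix $\Lambda_h$ tends to $\Lambda$ for every density operator of the field. This covers (\ref{S}), which for finite $B$ has a finite mean photon number in $[0,t]$.

Let $R_a(\phi)=e^{\phi L_a}$, with $L_a\vr=\ve_a\times\vr$. For odd $k$ we have $U_k^\dagger\sigma_jU_k=\sum_lV^\dagger R_2(\theta p)_{jl}\sigma_lV$. The commutation relations give
\be
\begin{split}
V^\dagger e^{i\beta p}\sigma_lV&=e^{i(\beta p+\theta q\sigma_1)}\sigma_l\qquad(l=2,3),\\
V^\dagger e^{i\beta p}\sigma_1V&=e^{i\beta p}(\sigma_1\cos\beta\theta+i\sin\beta\theta).
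\end{split}
\ee
The first line is the Weyl-ordered form of the classical rotation. In the second line only $\beta=\pm\theta$ occurs. The coefficient of $\sigma_l$ in $U_k^\dagger\sigma_jU_k$ is thus the Weyl-ordered form of
\[
[R_2(\theta p)\,\diag(\cos\theta^2,1,1)\,R_1(\theta q)]_{jl}.
\]
The remaining term is proportional to the atomic identity. It commutes with the evolution in all other bins and contributes only to $\mathbf d$.

Each coefficient is a finite sum of Weyl operators, and different bins commute, so Eq.~(\ref{floor}) can be applied term by term. It replaces $(q,p)$ by $(\xi_{1k},\xi_{2k})$, and it multiplies the rotating $2\times2$ block of each $R_a$ by $\epsilon=e^{-\kappa h}$. We obtain
\be\label{rep}
\Lambda_h=\E\,[O_nA_n\cdots O_1A_1O_0],
\ee
where the $O_k$ are the Bloch matrices of the controls and, for odd $k$,
\be\label{Ak}
A_k=R_2(\theta\xi_{2k})\,\diag(\epsilon\cos\theta^2,\epsilon,\epsilon^2)\,R_1(\theta\xi_{1k}).
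\ee
For even $k$ the roles of axes $1$ and $2$ are exchanged. The Bloch vector thus undergoes random rotations together with the damping $\kappa D$. All memory effects reside in the rotations.

The \emph{upper bound} follows. For every field with floor $\lambda$, every control and every $t$,
\be\label{bound}
\|\Lambda\|\le e^{-\kappa t},\qquad
F\le F_*\equiv\frac12+\frac{2e^{-\kappa t}+e^{-2\kappa t}}{6},
\ee
where $\|\cdot\|$ is the operator norm. Indeed, $\|O_k\|\le1$, $\|A_k\|\le\epsilon$ and $|\det A_k|\le\epsilon^4$. For each realization of $\xi$, the product in (\ref{rep}) therefore has singular values $x\nu_1,x\nu_2,x\nu_3$ with $0\le\nu_i\le1$ and $\nu_1\nu_2\nu_3\le x$. Using $a+a'\le1+aa'$ for $a,a'\in[0,1]$ twice, we find
\[
\nu_1+\nu_2+\nu_3\le2+\nu_1\nu_2\nu_3\le2+x .
\]
The product thus has norm at most $x$ and trace at most $2x+x^2$. Both inequalities survive the average and the limit $h\to0$, which proves (\ref{bound}).

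The bound is uniform in $f$ and $B$. No spectral phase gives a decay slower than Gardiner's, even transiently, and no classical light gives a decay slower than $\gamma/2$. In particular, the example $N=|M|=1$ of Ref.~\cite{RGL} has $\lambda=1$, so the rate below $\gamma/2$ found there cannot occur.

To locate the discrepancy we compute the rate of the \emph{undriven resonant atom} to first order in the memory time. For this calculation we take $B=\infty$ and $f(\om)=\varphi(T\om)$, with $N$, $m>0$ and $\varphi$ fixed. Let $C(\ell)$ be the Fourier transform of $S-\mu$. It is even, symmetric and traceless. We assume that it decays exponentially, as it does for lossless filter cavities:
\be\label{short}
\sum_{a,b}\int_0^\infty|C_{ab}(\ell)|\,e^{\ell/T}d\ell\le c<\infty .
\ee
A delta function at $\ell=0$ is counted with half weight. We will show that the slow pole of the Laplace transform $\tilde\Lambda(s)$ lies at $s=-\Gamma$, where
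\be\label{rate}
\begin{split}
\Gamma&=\kappa\,(1+\gamma|M|k_1)+O(\gamma^3T^2),\\
k_1&=\frac1\pi\int\frac{1-\cos f(\om)}{\om^2}\,d\om .
\end{split}
\ee
The constant $k_1\propto T$ is positive for every nontrivial modulation. It is the quantity called ${\rm Re}\,k_1$ in Ref.~\cite{RGL}, where the result is $\kappa(1-\gamma|M|k_1)$.

Using (\ref{rep}) with floor zero, $\Lambda$ is the mean rotation generated by Gaussian noise with spectrum $S$. We expand by Wick's theorem and resum the white part $\mu$:
\[
\tilde\Lambda(s)=\Big[s+\gamma\mu D/2-\sum_{j\ge1}\Sigma_j(s)\Big]^{-1}.
\]
Here $\Sigma_j$ sums the irreducible pairings of $2j$ vertices $\sqrt\gamma L_a$ by $j$ lines $C$, with propagators $e^{-(s+\gamma\mu D/2)\ell}$ between the vertices. If the line lengths add up to $\ell_*$, an irreducible diagram lasts at most $\ell_*$. Its ordered starting times then occupy a volume of at most $\ell_*^{j-1}/(j-1)!\le(2T)^{j-1}e^{\ell_*/2T}$. By (\ref{short}),
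\[
\|\Sigma_j(s)\|\le(\gamma c)^j(2T)^{j-1}\quad\text{for }{\rm Re}\,s\ge-1/2T .
\]
The series converges for small $\gamma T$, and only $j=1,2$ matter to first order. Each $\Sigma_j$ maps the equatorial plane to itself.

Since $\sum_{ab}C_{ab}L_aL_b$ equals $C$ on that plane and vanishes on $\ve_3$, we have for $s=O(\gamma)$
\[
\begin{split}
(\Sigma_1)_{22}&=\gamma\int_0^\infty C_{22}(\ell)\,e^{-(s+\gamma\mu)\ell}d\ell\\
&=\frac{\gamma m}{2}\,[1-k_1(s+\gamma\mu)]+O(\gamma^3T^2).
\end{split}
\]
Here we used $|\ell|=\pi^{-1}\int(1-\cos\om\ell)\,\om^{-2}d\om$. In $\Sigma_2$ the nested pairing vanishes, because its inner line acts on $\ve_3$. In the crossed pairing the propagators can be set to $1$, and on the plane
\[
L_aL_bL_{a'}L_{b'}=\delta_{ba'}(\ve_3\times\ve_a)(\ve_3\times\ve_{b'})^T .
\]
Let $z$ be the overlap of the two lines and $Y(z)=\int_z^\infty C\,d\ell$. The square of this traceless symmetric matrix is the scalar $Y_{22}^2+Y_{12}^2$. The odd extension of $Y$ has Fourier transform $[S(0)-S(\om)]/i\om$. Parseval's identity therefore gives, up to $O(\gamma^3T^2)$,
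\[
(\Sigma_2)_{22}=\gamma^2\int_0^\infty(Y_{22}^2+Y_{12}^2)\,dz=\frac{\gamma^2m^2k_1}{2}.
\]
The off-diagonal elements are $O(\gamma^2T)$ and the two unperturbed transverse poles are $\gamma m$ apart, so these elements enter only at second order. The slow pole thus solves
\be
s+\kappa=-\gamma|M|k_1\,(s+2\kappa)+O(\gamma^3T^2),
\ee
which yields (\ref{rate}). The decorrelation approximation omits the damping of the inversion inside $\Sigma_1$, and it omits the crossed pairing. Together these supply the term $2\kappa$, which reverses the sign of the effect.

Phase modulation does become useful when it is \emph{matched to a pulse train}. We apply instantaneous $\pi$ pulses about axis $1$ at the times $T/2,3T/2,\dots$, as in a Carr--Purcell sequence \cite{Carr}, and take $t$ to be a multiple of $2T$. We call $f(\om)=\varphi(T\om)$ matched if $\varphi$ is continuous and even, and
\be\label{match}
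\varphi(0)=0,\qquad\varphi(j\pi)=\pi\ \ ({\rm mod}\ 2\pi)\ \text{ for odd }j .
\ee
We will prove that for every matched phase, at fixed $t$, $N$ and $|M|$ with $\lambda\le1$,
\be\label{limit}
\Lambda\to e^{-\kappa Dt}\quad\text{as }T\to0,\ BT\to\infty .
\ee
In particular $F\to F_*$, so both inequalities in (\ref{bound}) are sharp.

The mechanism is simple. In the frame of the pulses, $X_2$ is multiplied by the square wave $y(\tau)={\rm sgn}\cos(\pi\tau/T)$. The atom then samples $X_1$ near zero frequency and $X_2$ near the odd multiples of $\pi/T$. By (\ref{S}) and (\ref{match}), each quadrature is squeezed at just those frequencies. What must be shown is that the antisqueezed noise is harmless to all orders.

Choose $h$ so that the pulses fall between pairs of bins $(2k-1,2k)$. Commuting the pulses through (\ref{rep}) cancels them and replaces $\xi_2$ by $y\xi_2$. We may also replace $\cos\theta^2$ by $1$, at a total cost $O(h)$. For an interval $I$ made of whole pairs, let $\cR_I$ be the ordered product of the rotations in $I$, with the damping left out. Let
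\[
W_I=u_0-i\,\vu\cdot\boldsymbol\sigma
\]
be the corresponding product in $SU(2)$, and define $\cV_I=\sum_{j=0}^3{\rm Var}\,u_j$. A product that ends inside a pair differs from one of these by $O(\sqrt h)$ in root mean square. Such differences change the estimates below by terms that vanish with $h$. We omit them, since the limit $h\to0$ is taken first.

We use the elementary identities
\be\label{quat}
\begin{gathered}
\|\cR_I-1\|=2|\vu|,\qquad\|\cR_I-1\|_{\rm HS}^2=8|\vu|^2,\\
\tfrac12(\cR_I+\cR_I^T)=1+2(\vu\vu^T-|\vu|^2),\\
(\cR_I)_{33}=1-2(u_1^2+u_2^2),
\end{gathered}
\ee
where HS denotes the Hilbert--Schmidt norm, and two symmetries of the law of $\xi$. First, $\xi\to-\xi$ conjugates $W_I$ by $\sigma_3$. Hence $\E u_1=\E u_2=0$ and
\be\label{sym1}
\E(u_1^2+u_2^2)\le\cV_I .
\ee
Second, the law is invariant under time reflection, because $S$ is real and even. Call $I$ symmetric if $y$ is even about its midpoint. Reflection combined with $\xi\to-\xi$ then maps $W_I$ to $W_I^{-1}$; this is why we alternated the order of the factors in $U_k$. Hence
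\be\label{sym2}
\E|\vu|^2\le\cV_I,\quad \E\cR_I=\E\cR_I^T\quad(I\text{ symmetric}).
\ee
The interval $[0,t]$ is symmetric, and so is any interval without pulses.

We first reduce the problem to a bound on $\cV$. Suppose that $\cV_{[0,\tau]}\le\eta$ for all $\tau\le t$. We claim that
\be\label{reduce}
\|\Lambda-e^{-\kappa Dt}\|\le2\,[1+4\kappa t+(\kappa t)^2]\,e^{-\kappa t}\eta\le4.5\,\eta .
\ee
Let $\vn_k$ be the third row of the rotation accumulated before the $k$th damping factor. Moving all rotations to the left, the product in (\ref{rep}) becomes $x\cR\cP$, where $\cR=\cR_{[0,t]}$ and
\[
\cP=\prod_k\big[1-(1-\epsilon)\,\vn_k\vn_k^T\big].
\]
If every $\vn_k$ were $\ve_3$, this product would be $\cP_0=\diag(1,1,x)$, and $x\cP_0=e^{-\kappa Dt}$.

Put $E_k=\vn_k\vn_k^T-\ve_3\ve_3^T$. By (\ref{quat}), $\|E_k\|^2=1-n_{k3}^2\le4(u_1^2+u_2^2)$, so (\ref{sym1}) gives $\E\|E_k\|^2\le4\eta$. The first symmetry removes the $13$ and $23$ entries of $\E E_k$. Its two remaining blocks have norm at most $\E(1-n_{k3}^2)$, so $\|\E E_k\|\le4\eta$. Now use the telescoping sum
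\[
\cP-\cP_0=-(1-\epsilon)\sum_k\cP_0^{>k}E_k\,\cP^{<k},
\]
in which the partial products are contractions and $n(1-\epsilon)\le\kappa t$. It gives
\[
\E\|\cP-\cP_0\|^2\le4(\kappa t)^2\eta .
\]
Apply the same estimate to $\cP^{<k}-\cP_0^{<k}$ inside the sum, and use the Cauchy--Schwarz inequality. This gives
\[
\|\E\cP-\cP_0\|\le4\kappa t\,\eta+2(\kappa t)^2\eta .
\]
From (\ref{quat}) and (\ref{sym2}) we also have $\|\E\cR-1\|\le2\eta$ and $\E\|\cR-1\|^2\le4\eta$. Finally,
\[
\cR\cP-\cP_0=(\cR-1)\cP_0+(\cP-\cP_0)+(\cR-1)(\cP-\cP_0),
\]
and the mean of the last term has norm at most $4\kappa t\,\eta$. Adding the three contributions proves (\ref{reduce}). The prefactor of $\eta$ is largest at $\kappa t=1$, where it equals $12/e<4.5$.

To estimate $\cV_I$ we use the Gaussian Poincar\'e inequality \cite{Chen}. For a centered Gaussian vector with covariance $\mathcal C$ and a smooth function $\phi$ with bounded gradient, it states that ${\rm Var}\,\phi\le\E[\nabla\phi\cdot\mathcal C\nabla\phi]$. For $\tau\in I$, let the unit vectors $\va(\tau)$ and $\vb(\tau)$ be the first two rows of the rotation accumulated from the start of $I$ to $\tau$. Set them to zero outside $I$. Then
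\[
\frac{\partial W_I}{\partial\xi_{1k}}=-\frac{i\theta}{2}W_I\,\va\cdot\boldsymbol\sigma,\qquad
\frac{\partial W_I}{\partial\xi_{2k}}=-\frac{i\theta}{2}W_I\,y\vb\cdot\boldsymbol\sigma,
\]
with the right sides evaluated in bin $k$. The three matrices $-iW_I\sigma_j$ are orthonormal as vectors in $\mathbb R^4$. Summing the inequality over $u_0,\dots,u_3$, and denoting Fourier transforms by hats, we obtain
\be\label{poinc}
\begin{split}
\cV_I\le{}&\frac{\gamma m}{2}\,\E\!\int_{|\om|\le B/2}\!\frac{d\om}{2\pi}
\Big|\hat\va\sin\tfrac f2+\widehat{y\vb}\cos\tfrac f2\Big|^2\\
&+\frac{\gamma(1-\lambda)}{4}\,\E\!\int_{|\om|>B/2}\!\frac{d\om}{2\pi}
\big(|\hat\va|^2+|\widehat{y\vb}|^2\big).
\end{split}
\ee
We apply this twice: first crudely, to show that $\va$ and $\vb$ vary slowly, and then using the matching.

Since $1-\lambda\le2m$, Eq.~(\ref{poinc}) implies $\cV_I\le\gamma m|I|$. For symmetric $I$ it follows that $\E\|\cR_I-1\|_{\rm HS}^2\le8\gamma m|I|$. By Minkowski's inequality, an interval made of $j$ symmetric pieces obeys the same bound multiplied by $j$. An interval of length at most $T$ needs $j\le2$. Any interval needs $j\le4$: two end pieces, an odd number of complete interpulse segments, and at most one further segment.

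Now take $I=[0,\tau]$ with $\tau\le t$. Write $\Delta_\ell g=g(\cdot+\ell)-g$, use the $L^2$ norm for functions, and put $K=1+4\gamma mt$. The two ends of $I$ contribute at most $4\ell$ to the following quantity, and the interior at most $8j\gamma m\ell t$:
\be\label{incr}
\E\big(\|\Delta_\ell\va\|^2+\|\Delta_\ell\vb\|^2\big)\le
\begin{cases}4K\ell,&\ell\le T,\\ 8K\ell,&\text{all }\ell.\end{cases}
\ee
Increments control spectral tails. For any $g$ and $\Omega>0$,
\be\label{tail}
\int_{|\om|>\Omega}\frac{d\om}{2\pi}|\hat g|^2\le\frac\Omega2\int_0^{2/\Omega}\|\Delta_\ell g\|^2d\ell ,
\ee
because the mean of $|e^{i\om\ell}-1|^2$ over this range of $\ell$ is at least $1$ when $|\om|>\Omega$. There are at most $t/T$ pulses, so
\[
\|\Delta_\ell(y\vb)\|^2\le\|\Delta_\ell\vb\|^2+4\ell t/T .
\]
For $BT\ge4$ we can therefore bound the second line of (\ref{poinc}) by taking $\Omega=B/2$ in (\ref{tail}). In the first line we use $|\alpha+\beta|^2\le2|\alpha|^2+2|\beta|^2$ and extend the integral to all $\om$. The result is
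\be\label{V}
\begin{split}
\cV_I&\le\gamma mJ+\frac{2\gamma}{B}\Big(K+\frac tT\Big),\\
J&=\E\int\frac{d\om}{2\pi}\Big(|\hat\va|^2\sin^2\tfrac f2+|\widehat{y\vb}|^2\cos^2\tfrac f2\Big).
\end{split}
\ee

It remains to show that $J\to0$ for a matched phase. Fix $\Omega$, and split $\va$ and $\vb$ into their parts with frequencies below and above $\Omega$. By (\ref{incr}) and (\ref{tail}), the high-frequency parts have total mean square norm at most $8K/\Omega$. Expand $y=\sum_{j\ \rm odd}y_je^{ij\pi\tau/T}$, where $\sum|y_j|^2=1$. For $T<\pi/\Omega$, the shifted copies of the low-frequency part of $\hat\vb$ do not overlap. Hence
\[
\begin{split}
J\le{}&\frac{16K}{\Omega}+2t\sup_{|\delta|\le\Omega}\sin^2\frac{\varphi(T\delta)}2\\
&+2t\sum_{j\ \rm odd}|y_j|^2\sup_{|\delta|\le\Omega}\cos^2\frac{\varphi(j\pi+T\delta)}2 .
\end{split}
\]
As $T\to0$ the last two terms vanish, by (\ref{match}) and dominated convergence. Since $\Omega$ is arbitrary, $J\to0$ uniformly in $\tau$. Equations (\ref{V}) and (\ref{reduce}) now prove (\ref{limit}).

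Both modulations studied in Ref.~\cite{RGL} are matched. For the \emph{quadratic phase} $f=T_q^2\om^2$, choose the pulse spacing $T=\sqrt\pi\,T_q$. Then $\varphi(j\pi)=j^2\pi$, which equals $\pi$ modulo $2\pi$ for every odd $j$. A single dispersive element thus aligns the squeezing with all harmonics of the pulse train at once.

For the \emph{linear phase} $f=T|\om|$ the pulse spacing is $T$ itself, and the error can be bounded in closed form. Since $y(\tau+T)=-y(\tau)$, Parseval's identity and (\ref{incr}) give
\[
J=\tfrac14\,\E\big(\|\Delta_T\va\|^2+\|\Delta_T\vb\|^2\big)\le KT .
\]
Consequently, for $\lambda\le1$, $BT\ge4$ and every multiple $t$ of $2T$,
\be\label{linear}
\begin{gathered}
\|\Lambda-e^{-\kappa Dt}\|\le4.5\,\eta,\qquad0\le F_*-F\le2.25\,\eta,\\
\eta=\gamma\Big(mT+\frac2B\Big)(1+4\gamma mt)+\frac{2\gamma t}{BT}.
\end{gathered}
\ee
For strong squeezing, the error is small over the whole extended lifetime $1/\kappa$ if $\gamma T\ll\lambda/m^2$ and $BT\gg1/\lambda$.

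Equations (\ref{bound}) and (\ref{limit}) show that $F_*$ is the supremum of the fidelity over all controls and all fields with floor $\lambda\in(0,1]$. At the optimum the Bloch ball contracts as it would in vacuum with $\gamma$ replaced by $\lambda\gamma$. Unshaped squeezing cannot do this. In Gardiner's white-noise limit the three decay rates add up to $2\gamma\mu\ge2\gamma$, and unitary control cannot change the resulting determinant $\det\Lambda=e^{-2\gamma\mu t}$. With a matched phase the sum is $2\gamma\lambda$. For a pure state with $10$ dB of squeezing, $\lambda=0.1$ and $\mu=5.05$, so the sum is reduced about fiftyfold. A strong continuous drive, with squeezing matched at the carrier and at the Rabi sidebands, gives the rates $\kappa,\frac32\kappa,\frac32\kappa$ in the secular approximation. It falls short of the optimal fidelity, since $x+2x^{3/2}<2x+x^2$ for $0<x<1$.

Losses, and decay into unsqueezed modes, are included by multiplying $N$ and $M$ by the overall efficiency. We have assumed ideal pulses in (\ref{limit}) and (\ref{linear}). We have not treated the stationary fluorescence spectrum, which also depends on correlations already established between the atom and the incident light.

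\end{document}
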